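\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\osp}{\mathfrak{osp}(m|2n)}
\newcommand{\sosp}{\mathfrak{so}(m)\oplus \mathfrak{sp}(2n)}

\begin{document}
\title{Spherical harmonics for the orthosymplectic superalgebra\\ by induction on the Grassmann variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem which determines when the space $\cH_k$ of spherical harmonics on $\mR^{m|2n}$ is an irreducible $\osp$-module, and which states that it is always indecomposable. Taking the coefficient of one Grassmann variable sends submodules of $\cH_k$ to submodules of the harmonics of degree $k-1$ on $\mR^{m|2n-2}$. The Casimir operator shows that this map is injective in every positive degree but one. The remaining degree is settled with polynomials in two variables. The same induction gives the composition series in the reducible cases.
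\end{abstract}

\textbf{MSC 2020 :} 17B10, 58C50\\
\noindent
\textbf{Keywords :} orthosymplectic superalgebra, spherical harmonics, Casimir operator, indecomposable representations, Howe dual pair

\section{Introduction}

On the superspace $\mR^{m|2n}$, with $m$ commuting and $2n$ anti-commuting variables, the Laplace operator and the norm squared $R^2$ commute with the Lie superalgebra $\osp$. The harmonic polynomials of degree $k$ therefore form an $\osp$-module $\cH_k$. Its structure is governed by the superdimension $M=m-2n$. The main theorem of Coulembier in \cite[Theorem 5.1]{C} states that $\cH_k$ is irreducible unless $M\in-2\mN$ and $2-M/2\le k\le 2-M$, in which case it is reducible but indecomposable. This is the result behind the Howe duality for the pair $(\osp,\mathfrak{sl}_2)$.

The case $M>1$ is due to Zhang \cite[Appendix A]{Z}. The proof in \cite{C} decomposes $\cH_k$ under the even subalgebra $\sosp$, by means of explicit polynomials from \cite{DBE}. It then computes four kinds of transitions between the summands. Luo \cite{L} had earlier studied the complex modules, including their composition series. That proof shows that one vector generates $\cH_k$, lists all highest weight vectors for the even subalgebra, and applies odd root vectors to them; see also \cite{LX}. Sherman \cite[Section 10]{S} describes the complex symmetric powers of the natural module for $m\ge2$, and also makes use of their decomposition under the even subalgebra.

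The proof given here does not decompose $\cH_k$, and it needs no special polynomials or highest weight vectors. We single out one Grassmann variable $\xi$ and attach to a submodule $N$ the space of those $f$, in two Grassmann variables fewer, for which $\xi f\in N$. This can only lose subquotients on which $\osp$ acts by zero. The Casimir operator acts on $\cH_k$ by $-k(k+M-2)$, so nothing is lost unless $k=0$ or $k=2-M$. Induction on $n$ then reduces the theorem to classical spherical harmonics and to the single degree $k=2-M$. It produces all submodules at once, so the composition series of \cite[Theorem 6.1]{C} requires no further work.

Several ingredients have precedents. Luo splits off a pair of Grassmann variables to prove, by induction on $n$, that $\cH_k$ is cyclic \cite[Section 2]{L}. Passing to the top eigenspace of a Cartan element is a standard device of highest weight theory. The submodule in Lemma \ref{sub} appears in \cite{C,L}, and in \cite{C} the Casimir eigenvalue is used to locate submodules of that form. To our knowledge, the injectivity in Lemma \ref{reduction} and its use to count submodules are new.

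Section \ref{prelim} fixes the notation and states the classical facts that we use. The theorem is proved in Section \ref{main}. Section \ref{cons} treats complex scalars and deduces the Howe duality.

\section{Preliminaries}
\label{prelim}

We write $\mN=\{0,1,2,\ldots\}$. As in \cite{C}, polynomials have real coefficients. A submodule is any invariant subspace; we do not assume that it is graded.

\subsection{Harmonic analysis on Euclidean space}

The induction starts from the following textbook result.

\begin{theorem}
\label{classical}
The space of real harmonic polynomials on $\mR^m$, homogeneous of degree $k$, is zero or an irreducible $\mathfrak{so}(m)$-module. If $m\ne2$, the same holds for its complexification.
\end{theorem}

For $m\ge3$ see \cite[Section 5.6.4]{GW}. For $m\le1$ or $k=0$ the space has dimension at most one. For $m=2$ and $k>0$ it is a plane on which $\mathfrak{so}(2)$ acts by non-trivial rotations.

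\subsection{Harmonic analysis on superspace}

Let $\Lambda_{2n}$ be the Grassmann algebra on $\xi_1,\ldots,\xi_{2n}$, let $\cP=\mR[x_1,\ldots,x_m]\otimes\Lambda_{2n}$, and let $\cP_k$ be its part of degree $k$. We list the variables as $(X_1,\ldots,X_{m+2n})=(x_1,\ldots,x_m,\xi_1,\ldots,\xi_{2n})$ and write $[a]\in\{0,1\}$ for the parity of $X_a$. With derivatives acting from the left, put
\[
\nabla_i=\partial_{x_i},\qquad \nabla_{m+2j-1}=2\partial_{\xi_{2j}},\qquad \nabla_{m+2j}=-2\partial_{\xi_{2j-1}}
\]
for $1\le i\le m$ and $1\le j\le n$. For $Y=X$ or $Y=\nabla$, indices are raised by
\[
Y^i=Y_i,\qquad Y^{m+2j-1}=\tfrac12Y_{m+2j},\qquad Y^{m+2j}=-\tfrac12Y_{m+2j-1},
\]
so that $\nabla^a=(-1)^{[a]}\partial_{X_a}$. The Euler operator is $\mE=\sum_aX^a\nabla_a$, and
\[
R^2=\sum_aX^aX_a=r^2+\theta^2,\qquad
\Delta=\sum_a\nabla^a\nabla_a=\sum_i\partial_{x_i}^2-4\sum_j\partial_{\xi_{2j-1}}\partial_{\xi_{2j}},
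\]
where $r^2=\sum_ix_i^2$ and $\theta^2=-\sum_j\xi_{2j-1}\xi_{2j}$. The Lie superalgebra $\mg=\osp$ is spanned by the operators
\[
L_{ab}=X_a\nabla_b-(-1)^{[a][b]}X_b\nabla_a .
\]
They commute with $\mE$, $R^2$ and $\Delta$, so $\cH_k=\cP_k\cap\ker\Delta$ is a $\mg$-module.

With $M=m-2n$ one has $[\Delta,R^2]=4\mE+2M$. Iterating this gives
\begin{equation}
\label{sl2}
\Delta(R^{2j}h)=2j(2l+2j+M-2)\,R^{2j-2}h\qquad\mbox{for $h\in\cH_l$ and $j\ge1$.}
\end{equation}
In particular, if $m=0$ then $\cH_l=0$ for $l>n$. Otherwise \eqref{sl2} would give $R^{2j}h\neq0$ for all $j$, which is impossible in $\Lambda_{2n}$.

Put $L^{ab}=X^a\nabla^b-(-1)^{[a][b]}X^b\nabla^a$, which is an element of $\mg$. The Casimir operator has the well-known expression (see \cite{JG,C})
\begin{equation}
\label{casimir}
C:=-\frac12\sum_{a,b}L^{ab}L_{ba}=R^2\Delta-\mE(\mE+M-2).
\end{equation}
To check it, note that $\sum_b\nabla^bX_b=\mE+M$ and $(-1)^{[a][b]}\nabla^bX_a=X_a\nabla^b+\delta_{ab}$. Hence
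\[
\sum_b\nabla^bL_{ba}=(\mE+M-1)\nabla_a-X_a\Delta .
\]
The two terms of $L^{ab}$ contribute equally to $C$. So $C=-\sum_{a,b}X^a\nabla^bL_{ba}$, and \eqref{casimir} follows.

Finally we recall two facts about the even subalgebra $\mg_0=\sosp$. It acts completely reducibly on $\cP_k$, by Weyl's theorem and the compactness of $SO(m)$. For $m\ge2$ its invariants in $\cP$ are the polynomials in $r^2$ and $\theta^2$. Indeed, $SO(m)$ is transitive on spheres. An element of $\Lambda_{2n}$ which is fixed by the diagonal matrices in $Sp(2n)$ and by the permutations of the pairs $(\xi_{2j-1},\xi_{2j})$ is a symmetric polynomial in the square-zero elements $\xi_{2j-1}\xi_{2j}$, hence a polynomial in $\theta^2$.

\section{The $\cH_k$-representations}
\label{main}

We call the degree $k$ \emph{exceptional} for $\mR^{m|2n}$ if $m>0$, $M$ is even and
\[
2-\frac M2\le k\le 2-M.
\]
These conditions force $M\in-2\mN$ and $m\ge2$.

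\begin{theorem}
\label{irr}
Let $m,n,k\in\mN$. If $k$ is not exceptional, the only $\osp$-submodules of $\cH_k$ are $0$ and $\cH_k$. If $k$ is exceptional, there are exactly three submodules,
\[
0\ \subsetneq\ R^{2k+M-2}\,\cH_{2-M-k}\ \subsetneq\ \cH_k .
\]
\end{theorem}

\begin{remark}
It follows that a non-zero $\cH_k$ is always indecomposable. It is irreducible when $M\notin-2\mN$, and for $M\in-2\mN$ it is irreducible if and only if $k<2-M/2$ or $k>2-M$. This includes $m=0$, since then $\cH_k\ne0$ implies $k\le n<2-M/2$. This is the form in which the theorem is stated in \cite{C}.
\end{remark}

We first exhibit the extra submodule.

\begin{lemma}
\label{sub}
If $k$ is exceptional, then $R^{2k+M-2}\cH_{2-M-k}$ is a non-zero proper submodule of $\cH_k$.
\end{lemma}
\begin{proof}
Put $j=k-1+M/2\ge1$ and $l=2-M-k\ge0$. Then $l+2j=k$ and the coefficient in \eqref{sl2} vanishes, so $R^{2j}\cH_l$ is a submodule of $\cH_k$. Consider the harmonics $u_d=\mathrm{Re}\,(x_1+ix_2)^d\in\cH_d$. Setting the Grassmann variables to zero shows that $R^{2j}u_l\ne0$. It also shows that $u_k\notin R^2\cP$, because $u_k$ does not vanish at the complex zero $(1,i,0,\ldots,0)$ of $r^2$.
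\end{proof}

Now let $n\ge1$ and $k\ge1$, and write $\xi=\xi_{2n-1}$ and $\eta=\xi_{2n}$. A prime will refer to the superspace $\mR^{m|2n-2}$ of the other variables, which has superdimension $M+2$. For a submodule $N\subset\cH_k$ define
\[
\rho(N)=\{f\in\cP'_{k-1}\;|\;\xi f\in N\}.
\]
For $f\in\cP'$ and homogeneous $L\in\mg'$ we have $\Delta(\xi f)=\xi\Delta'f$ and $L(\xi f)=\pm\xi Lf$. Thus $\rho(\cH_k)=\cH'_{k-1}$, and $\rho(N)$ is a $\mg'$-submodule of $\cH'_{k-1}$.

\begin{lemma}
\label{reduction}
Let $N_1\subset N_2$ be submodules of $\cH_k$ with $\rho(N_1)=\rho(N_2)$. Then $\mg N_2\subset N_1$. If $k\ne2-M$, the map $\rho$ is injective on the set of all submodules of $\cH_k$.
\end{lemma}
\begin{proof}
Let $p=m+2n-1$ and $q=m+2n$ be the indices of $\xi$ and $\eta$. The algebra $\mg$ contains
\[
T=\xi\partial_\xi-\eta\partial_\eta=-\tfrac12L_{pq},\qquad \xi\partial_\eta=\tfrac14L_{pp},\qquad \eta\partial_\xi=-\tfrac14L_{qq}.
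\]
On the summands of $\cP=\cP'\oplus\xi\cP'\oplus\eta\cP'\oplus\xi\eta\cP'$ the operator $T$ has eigenvalues $0,1,-1,0$. The other two operators interchange $\xi f$ and $\eta f$ for $f\in\cP'$. Every submodule $N$ therefore satisfies $TN=\xi\rho(N)\oplus\eta\rho(N)$. In particular $TN_2=TN_1\subset N_1$.

So $T$ acts by zero on $N_2/N_1$, and so does the ideal which it generates. This ideal is all of $\mg$. Indeed, for $a,b<p$ the elements $L_{ap}$, $L_{qb}$, $L_{pp}$ and $L_{qq}$ are eigenvectors of $\mathrm{ad}\,T$ with eigenvalues $1,-1,2,-2$, and $[L_{ap},L_{qb}]\in2L_{ab}+\mR T$. This proves that $\mg N_2\subset N_1$.

By \eqref{casimir} we then have $CN_2\subset N_1$, while $C$ acts on $\cH_k$ as the scalar $-k(k+M-2)$. If $k\ne2-M$ this scalar is non-zero, so $N_1=N_2$. Finally, $\rho$ preserves intersections. Hence two arbitrary submodules with the same image under $\rho$ are both equal to their intersection.
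\end{proof}

It remains to understand the degree in which the Casimir operator vanishes.

\begin{lemma}
\label{critical}
Let $m\ge2$ and $k=2-M>0$. The space of $\mg_0$-invariants in $\cH_k$ is zero if $k$ is odd and equals $\mR R^k$ if $k$ is even. In both cases $\mg\cH_k=\cH_k$.
\end{lemma}
\begin{proof}
Let $I_d$ be the part of $\mR[r^2,\theta^2]$ of degree $d$. By complete reducibility under $\mg_0$,
\begin{equation}
\label{split}
\cH_k=\mg_0\cH_k+(\cH_k\cap I_k).
\end{equation}
If $k$ is odd, then $I_k=0$ and we are done.

Let $k$ be even. Since $k=2-m+2n\le2n$, the monomials $r^{2s}\theta^{2t}$ of degrees $k$ and $k-2$ form bases of $I_k$ and $I_{k-2}$. So $\dim I_k=\dim I_{k-2}+1$. We have
\[
\Delta(r^{2s}\theta^{2t})=2s(2s+m-2)\,r^{2s-2}\theta^{2t}+2t(2t-2n-2)\,r^{2s}\theta^{2t-2},
\]
and the first coefficient is non-zero for $s\ge1$. Induction on $t$ shows that $\Delta:I_k\to I_{k-2}$ is surjective. Its kernel $\cH_k\cap I_k$ is therefore a line, and by \eqref{sl2} this line is $\mR R^k$.

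Choose $f\in I_k$ with $\Delta f=R^{k-2}$. Each $L_{ba}f$ lies in $\cH_k$, because $\Delta L_{ba}f=L_{ba}R^{k-2}=0$. Since $k+M-2=0$, equation \eqref{casimir} gives
\[
R^k=Cf=-\frac12\sum_{a,b}L^{ab}(L_{ba}f)\in\mg\cH_k .
\]
Together with \eqref{split} this proves that $\mg\cH_k=\cH_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
We fix $m$ and use induction on $n$. For $n=0$ no degree is exceptional and Theorem \ref{classical} applies. The case $k=0$ is trivial, so let $n,k\ge1$. From the definition, $k-1$ is exceptional for $\mR^{m|2n-2}$ if and only if $k$ is exceptional for $\mR^{m|2n}$ and $k\ne2-M$.

\emph{The case $k\ne2-M$.} By Lemma \ref{reduction}, $\cH_k$ has at most as many submodules as $\cH'_{k-1}$. By induction this number is at most two if $k$ is not exceptional, and three if it is. In the latter case Lemma \ref{sub} provides all three.

\emph{The case $k=2-M$ with $m\le1$.} Here $k$ is not exceptional, and it suffices to see that $\dim\cH_k\le1$. If $m=0$, then $k=2n+2$ and $\cP_k=0$. If $m=1$, then $k=2n+1$. A harmonic $\sum_sx_1^s\omega_s$ with $\omega_s\in\Lambda_{2n}$ is determined by $\omega_0$ and $\omega_1$. These have degrees $2n+1$ and $2n$, so $\omega_0=0$ and $\omega_1\in\mR\,\xi_1\cdots\xi_{2n}$.

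\emph{The case $k=2-M$ with $m\ge2$.} Let $N\subset\cH_k$ be a submodule. Since $k-1$ is not exceptional for $\mR^{m|2n-2}$, the induction hypothesis shows that $\rho(N)$ equals $\rho(\cH_k)$ or $\rho(0)$. By Lemma \ref{reduction}, either $\mg\cH_k\subset N$ or $\mg N=0$. By Lemma \ref{critical}, the first alternative gives $N=\cH_k$. The second gives $N=0$, or else $k$ is even and $N=\mR R^k$. Now $k=2-M>0$ is exceptional precisely when it is even, and then $\mR R^k$ is the submodule of Lemma \ref{sub}.
\end{proof}

\section{Complex representations and the Howe duality}
\label{cons}

\subsection{The representations $L^{m|2n}_{(k,0,\cdots,0)}$}

The induction leaves $m$ fixed, and the ground field matters only in Theorem \ref{classical}. Theorem \ref{irr} therefore also holds for $\cH_k\otimes\mC$ when $m\ne2$, with the same proof.

\begin{remark}
For $m=2$ the real coefficients are essential. Let $z=x_1+ix_2$ and $k>2n$, and grade $\cH_k\otimes\mC$ by the eigenvalues of $z\partial_z-\bar z\partial_{\bar z}$. A harmonic of eigenvalue zero has the form $\sum_sr^{2s}\omega_s$ with $\omega_s\in\Lambda_{2n}\otimes\mC$. It is determined by $\omega_0$, which vanishes because it has degree $k$. So the eigenvalue zero does not occur. As $\mg\otimes\mC$ is spanned by operators which shift the eigenvalue by $0$ or $\pm1$, the positive and negative parts are complementary submodules. They contain $z^k$ and $\bar z^k$ respectively.
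\end{remark}

For $m\ge3$ we use the positive roots of \cite{Z,C}, for which $x_1+ix_2$ is a highest weight vector of $\cP_1\otimes\mC$ of weight $(1,0,\cdots,0)$. The irreducible module of highest weight $\lambda$ is denoted by $L^{m|2n}_\lambda$.

\begin{corollary}
For $m\ge3$ and all $n,k\in\mN$, the complexification of $\cH_k/(\cH_k\cap R^2\cP)$ is isomorphic to $L^{m|2n}_{(k,0,\cdots,0)}$.
\end{corollary}
\begin{proof}
The harmonic $(x_1+ix_2)^k$ is a highest weight vector of weight $(k,0,\cdots,0)$, and it is not divisible by $R^2$. So $\cH_k\cap R^2\cP$ is a proper submodule, which for exceptional $k$ contains the submodule of Lemma \ref{sub}. The complexified quotient is then irreducible by the complex version of Theorem \ref{irr}.
\end{proof}

\subsection{The case $M\notin-2\mN$}

The operators $-\Delta/2$, $R^2/2$ and $\mE+M/2$ span a copy of $\mathfrak{sl}_2$. We write $L^{(\mu)}$ for its irreducible module of lowest weight $\mu$.

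\begin{corollary}
If $M\notin-2\mN$, then $\cP$ has the multiplicity free decomposition into irreducible $\mathfrak{sl}_2\times\osp$-modules
\[
\cP\cong\bigoplus_{k\,:\,\cH_k\ne0}L^{(k+M/2)}\otimes\cH_k .
\]
\end{corollary}
\begin{proof}
By \eqref{sl2}, the operator $\Delta R^2$ acts on $R^{2j}\cH_l$ as the non-zero scalar $2(j+1)(2l+2j+M)$. By induction on $k$ it is invertible on $\cP_{k-2}$, and $\cP_k=\cH_k\oplus R^2\cP_{k-2}$. This gives the Fischer decomposition $\cP=\bigoplus_{j,k}R^{2j}\cH_k$, see also \cite{DBE}. The same scalars show that $\bigoplus_jR^{2j}\cH_k\cong L^{(k+M/2)}\otimes\cH_k$. The lowest weights $k+M/2$ are distinct, and each non-zero $\cH_k$ is irreducible by Theorem \ref{irr}.
\end{proof}

\end{document}
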